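\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{An elementary proof of the $L^p$-bounds for quadratic semigroups with trivial singular space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be a complex quadratic form on $\R^{2n}$ with $\re q \ge 0$ whose singular space is trivial. A theorem of F. White gives the exact rate at which the norms of $e^{-tq^w(x,D)}$ between Lebesgue spaces decay as $t \to \infty$, and bounds them by a power of $t^{-1}$ as $t \to 0^+$. In this note, we give a short, self-contained proof of the whole theorem. A single inequality for the Hamilton flow controls the Weyl symbol of the semigroup at all times. The upper bounds then follow by taking absolute values in the definition of the Weyl quantization, and the lower bounds by testing on a fixed Gaussian. No FBI transform, normal form, or spectral theory of $q^w(x,D)$ is needed.
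\end{abstract}

{\let\thefootnote\relax\footnote{\emph{AMS Subject Classifications}: 35Q40, 35S05, 47D06}}

\section{Introduction and Statement of Results}

This note concerns estimates in Lebesgue spaces for solutions of the initial value problem
\begin{align} \label{ivp}
\begin{cases}
\p_t u(t,x) + q^w(x,D)u(t,x) = 0, \ \ t>0, \ x \in \R^n, \\
u(0,\cdot) = u_0 \in L^2(\R^n).
\end{cases}
\end{align}
Here $q(X) = X \cdot QX$, $X = (x,\xi) \in \R^{2n}$, where $Q$ is a complex symmetric matrix with $\re Q \ge 0$. The Weyl quantization $b^w = b^w(x,D)$ of a symbol $b$ is the operator with Schwartz kernel
\begin{align} \label{weyl}
K(x,y) = (2\pi)^{-n} \int_{\R^n} e^{i(x-y) \cdot \xi} \, b\left(\frac{x+y}{2}, \xi\right) d\xi.
\end{align}
In particular, $q^w = (x,D) \cdot Q(x,D)$ with $D = -i\p_x$. The heat equation for the harmonic oscillator is of the form (\ref{ivp}), and so is the Kramers-Fokker-Planck equation when its potential is quadratic. H\"ormander \cite[pp.~425--426]{Hormander} showed that, on the domain $\{u \in L^2 : q^w u \in L^2\}$, the operator $-q^w$ generates a strongly continuous contraction semigroup $G(t) = e^{-tq^w}$ on $L^2(\R^n)$. This is the only result about quadratic operators that we shall take for granted.

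The behavior of $G(t)$ is governed by the \emph{Hamilton matrix} $F = JQ$, where $J(x,\xi) = (\xi,-x)$. The \emph{singular space} of Hitrik and Pravda-Starov \cite{HP} is
\begin{align}
S = \bigcap_{j=0}^{2n-1} \ker\left[(\re F)(\im F)^j\right] \cap \R^{2n},
\end{align}
where real and imaginary parts are taken entrywise. We assume throughout that $S = \{0\}$, and we denote by $k_0$ the least integer $k_0 \ge 0$ for which
\begin{align} \label{k0}
\bigcap_{j=0}^{k_0} \ker\left[(\re F)(\im F)^j\right] \cap \R^{2n} = \{0\}.
\end{align}
Counting eigenvalues with their algebraic multiplicities, we also put
\begin{align} \label{gamma}
\rho = \sum_{\lambda \in \Spec(F), \ \im \lambda > 0} (-i\lambda), \qquad \gamma = \re \rho.
\end{align}

Exponential decay of $G(t)$ on $L^2$ was proved in \cite{HP}, and the optimal rate $\gamma$ comes from the spectral analysis in \cite{OPP}. Short time bounds from $L^2$ to $L^\infty$ in terms of $k_0$ were given in \cite{HPV}. White \cite[Theorem 1.1]{White} extended these results to all pairs of exponents $1 \le p \le r \le \infty$. His theorem consists of Points 1 and 2 below, and our purpose is to give it a simple proof. We shall see that the kernel of $G(t)$ is a Schwartz function for $t>0$, so that $G(t)$ acts on every $L^p(\R^n)$, including $L^\infty(\R^n)$.

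\begin{theorem} \label{main}
Suppose that $\re q \ge 0$ and $S = \{0\}$. Then $\gamma>0$, and there are $C,c>0$, depending only on $q$, such that for all $1 \le p \le r \le \infty$ and all $t>0$,
\begin{align} \label{main_bound}
c e^{-\gamma t} \le \norm{G(t)}_{L^p \to L^r} \le C e^{-\gamma t} \min(t,1)^{-(2k_0+1)\nu}, \qquad \nu := n - \frac{n}{2}\left(\frac1p - \frac1r\right).
\end{align}
In particular, since $\nu \le n$, the following bounds hold with suitable positive constants.
\begin{enumerate}
\item For every $\epsilon>0$,
\begin{align}
c e^{-\gamma t} \le \norm{G(t)}_{L^p \to L^r} \le C_\epsilon e^{-\gamma t}, \ \ t \ge \epsilon.
\end{align}
\item At short times,
\begin{align}
c \le \norm{G(t)}_{L^p \to L^r} \le C t^{-(2k_0+1)n}, \ \ 0 < t \le 1.
\end{align}
\end{enumerate}
\end{theorem}

We first comment on the existing approaches. The proof in \cite{White} brings $q^w$ to a normal form by an FBI transform adapted to a pair of complex Lagrangian planes. It then draws on the theory of Fourier integral operators in the complex domain, on an estimate from \cite{HPV} for the evolution of a plurisubharmonic weight, and on the ground state found in \cite{OPP}. Alphonse and Bernier \cite{AB_gains} later obtained short time upper bounds from a decomposition of $G(t)$ into seven factors, which refines their polar decomposition \cite{AB_polar}. Their result allows certain non-trivial singular spaces, and their exponent is at most $(2k_0+1)n/2$, which is better than the one in (\ref{main_bound}) unless $(p,r) = (1,\infty)$. We do not pursue these refinements. To reach Point 1 by that route, one must still add the spectral results of \cite{HP, OPP}. The proof below treats both time regimes at once and uses none of these results.

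The main idea is as follows. By Mehler's formula \cite[Theorem 4.2]{Hormander}, which we verify directly, $G(t)$ has a Gaussian Weyl symbol $a(t)e^{-q_t}$. We make no use of the oscillation in (\ref{weyl}), and so give up all decay of the kernel in $x-y$. What survives is decay in $x+y$, and this serves equally well in Young's inequality. The theorem is thereby reduced to three facts: $\abs{a(t)}$ is comparable to $e^{-\gamma t}$, $\re q_t$ is bounded below, and $q_t$ is bounded above. All three come from one inequality for the matrices $e^{isF}$, Proposition \ref{prop_flow}.

The individual ingredients have precedents. The monotonicity (\ref{monotone}) expresses the positivity of the Hamilton flow, as in \cite{Hormander}, and Viola \cite{Viola} relates strict positivity to the decay of the Mehler symbol. The closest work to our estimate of $\re q_t$ is that of Alphonse \cite[Section 3]{Alphonse}, who derives its coercivity at short times from an identity of the same kind. The bound (\ref{gramian}) is a classical estimate of linear control theory (see \cite{Seidman}), and a similar Taylor expansion is used in \cite[Section 4]{AB_polar}. That $F$ has no real eigenvalues is due to \cite{HP}. Trapasso \cite{Trapasso} extracts the rate $\gamma$ from Mehler's formula on modulation spaces when $F$ is diagonalizable. Finally, \cite[Section 1.4]{AB_gains} discusses computing the kernel exactly from Mehler's formula, and sets this approach aside, one reason being that the decay in $x+y$ can be lost when $S \neq \{0\}$. Our contribution is to make the symbol estimates two-sided and uniform over all $t>0$, and to observe that they give the entire theorem without computing the kernel.

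Section 2 proves the inequality for the flow. Section 3 describes the Weyl symbol of $G(t)$, and Section 4 deduces Theorem \ref{main}. The letters $C$ and $c$ stand for positive constants that depend only on $q$ and may change from line to line. The dot product on $\C^{2n}$ is bilinear, $\abs{\cdot}$ is the Hermitian norm, and
\begin{align}
m(t) := \min(t,1)^{2k_0+1}.
\end{align}

\section{Positivity of the Hamilton Flow}

Let $\sigma(Z,W) = JZ \cdot W$ be the symplectic form on $\C^{2n}$. Since $J^T = J^{-1} = -J$ and $Q$ is symmetric,
\begin{align} \label{skew}
\sigma(Z,FW) = Z \cdot QW = -\sigma(FZ,W), \ \ Z,W \in \C^{2n}.
\end{align}
In this section, we measure the growth of the Hermitian form
\begin{align} \label{def_h}
h(Z) := \frac{1}{2i} \sigma(\overline{Z},Z) = \sigma(\re Z, \im Z)
\end{align}
along a trajectory $Z_s := e^{isF}Z$, $s \in \R$. Let $B = (\re Q)^{1/2}$. By (\ref{skew}),
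\begin{align} \label{monotone}
\frac{d}{ds} h(Z_s) = 2 \re \left( \frac{1}{2i} \sigma(\overline{Z_s}, iFZ_s) \right) = \re \left(\overline{Z_s} \cdot Q Z_s\right) = \abs{BZ_s}^2.
\end{align}
We claim that, for either choice of sign,
\begin{align} \label{gramian}
\int_0^t \abs{Be^{\pm isF}W}^2 ds \ge c \, m(t) \abs{W}^2, \ \ W \in \C^{2n}, \ t \ge 0.
\end{align}

To prove this, we first check that $W \mapsto \sum_{j=0}^{k_0} \abs{BF^jW}$ is a norm on $\C^{2n}$. Suppose that the sum vanishes. As $\re F = JB^2$, we have $(\re F)F^jW = 0$, that is, $F^{j+1}W = i(\im F)F^jW$, for $0 \le j \le k_0$. By induction $F^jW = i^j(\im F)^jW$, and so $(\re F)(\im F)^jW = 0$, for the same $j$. The matrices in this last equation are real, so (\ref{k0}) gives $\re W = \im W = 0$.

Now let $0<t \le 1$, and expand $\tau \mapsto Be^{\pm it\tau F}W$ to order $k_0$. On the finite-dimensional space of $\C^{2n}$-valued polynomials in $\tau$ of degree at most $k_0$, the $L^2(0,1)$ norm is equivalent to the sum of the norms of the coefficients. Hence
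\begin{align}
\left(\int_0^1 \abs{Be^{\pm it\tau F}W}^2 d\tau\right)^{1/2} \ge c \sum_{j=0}^{k_0} t^j \abs{BF^jW} - Ct^{k_0+1}\abs{W} \ge (c'-Ct) \, t^{k_0} \abs{W}
\end{align}
for some $c'>0$. Substituting $s = t\tau$, we obtain (\ref{gramian}) for all sufficiently small $t$. The left side of (\ref{gramian}) is non-decreasing in $t$ and $m \le 1$, so the claim holds for all $t$ once $c$ is decreased.

Finally, integrating (\ref{monotone}) over $[-t,t]$ gives
\begin{align}
h(Z_t) - h(Z_{-t}) = \int_0^t \abs{Be^{-isF}Z_t}^2 ds + \int_0^t \abs{Be^{isF}Z_{-t}}^2 ds.
\end{align}
Applying (\ref{gramian}) to each term, we arrive at the inequality on which the rest of the proof is based.

\begin{proposition} \label{prop_flow}
There is $c>0$ such that every trajectory $Z_s = e^{isF}Z$, $Z \in \C^{2n}$, satisfies
\begin{align} \label{flow}
h(Z_t) - h(Z_{-t}) \ge c \, m(t) \left(\abs{Z_t}^2 + \abs{Z_{-t}}^2\right), \ \ t \ge 0.
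\end{align}
\end{proposition}

\section{The Weyl Symbol of the Evolution Semigroup}

If $FZ = \lambda Z$ with $\lambda$ real, then $h(Z_s) = h(e^{is\lambda}Z)$ is constant, and (\ref{flow}) forces $Z=0$. Thus $F$ has no real eigenvalues. Since $F^T = -J^{-1}FJ$, its eigenvalues may be listed, with multiplicity, as $\pm\lambda_1, \ldots, \pm\lambda_n$, where $\im \lambda_j>0$. In particular, $\gamma = \sum_j \im \lambda_j > 0$. The zeros of the cosine are real and non-zero, so $\cos(tF)$ is invertible for every $t \ge 0$, and we may define
\begin{align} \label{def_symbol}
a(t) = \prod_{j=1}^n \frac{1}{\cos(t\lambda_j)}, \qquad N_t = \tan(tF), \qquad q_t(X) = \sigma(X,N_tX), \qquad b_t = a(t)e^{-q_t}.
\end{align}
Being an odd function of $F$, the matrix $N_t$ inherits from (\ref{skew}) the property $\sigma(Z,N_tW) = -\sigma(N_tZ,W)$. Equivalently, the matrix $J^TN_t$ of the quadratic form $q_t$ is symmetric.

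\begin{proposition} \label{prop_symbol}
The objects in (\ref{def_symbol}) have the following properties.
\begin{enumerate}
\item For all $t \ge 0$, we have $ce^{-\gamma t} \le \abs{a(t)} \le Ce^{-\gamma t}$.
\item For all $t \ge 0$ and $X \in \R^{2n}$, we have $\re q_t(X) \ge c \, m(t)\abs{X}^2$ and $\norm{N_t} \le C$.
\item \emph{(Mehler's formula.)} For all $t>0$, we have $G(t) = b_t^w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each function $e^{-t \im \lambda_j}\abs{\cos(t\lambda_j)}$ is continuous and positive on $[0,\infty)$ and tends to $1/2$ as $t \to \infty$. This gives Point 1.

For Point 2, let $X \in \R^{2n}$, and put $Y = N_tX$ and $Z = \cos(tF)^{-1}X$. Then $Z_{\pm t} = X \pm iY$, and by (\ref{def_h}),
\begin{align}
h(Z_t) - h(Z_{-t}) = \sigma(X - \im Y, \re Y) + \sigma(X + \im Y, \re Y) = 2\re \sigma(X,Y) = 2 \re q_t(X).
\end{align}
Proposition \ref{prop_flow} and the parallelogram law therefore yield
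\begin{align}
c \, m(t)\left(\abs{X}^2 + \abs{N_tX}^2\right) \le \re q_t(X) \le \abs{X}\abs{N_tX}.
\end{align}
This contains the lower bound for $\re q_t$. It also shows that $\abs{N_tX} \le \abs{X}/c$ when $t \ge 1$, while for $0 \le t \le 1$ the matrix $N_t$ is bounded by continuity.

Point 3 is a case of \cite[Theorem 4.2]{Hormander}, and we include a verification only to keep this note self-contained. By Point 2, $t \mapsto b_t$ is a smooth map from $(0,\infty)$ to $\mathcal{S}(\R^{2n})$. From (\ref{weyl}), composing $b_t^w$ on the left with the components of $(x,D)$ amounts to applying the components of $L = X + \frac{i}{2}J\p_X$ to $b_t$. As $J\p_X q_t = 2N_tX$, we have $Lb_t = b_t\,(I-iN_t)X$. The symbol of $q^wb_t^w$ is thus
\begin{align}
\begin{split}
(L \cdot QL)b_t &= \Big( q\big((I-iN_t)X\big) - \tfrac{i}{2}\tr\big(F(I-iN_t)\big) \Big) b_t \\
&= \Big( \sigma\big(X, F(I+N_t^2)X\big) - \tfrac12 \tr(FN_t) \Big) b_t = -\p_t b_t.
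\end{split}
\end{align}
The second equality uses (\ref{skew}), the same skew-symmetry for $N_t$, and $\tr F = 0$. The third uses $\p_tN_t = F(I+N_t^2)$ and $a'/a = \sum_j \lambda_j \tan(t\lambda_j) = \frac12\tr(FN_t)$. So for $u \in \mathcal{S}(\R^n)$, the $\mathcal{S}(\R^n)$-valued function $v(t) = b_t^wu$ solves $v' = -q^wv$ for $t>0$. Differentiating $G(t-s)v(s)$ in $s$, we get
\begin{align} \label{uniqueness}
b_t^wu = G(t-s) \, b_s^wu, \ \ 0<s<t.
\end{align}

Now take $u(x) = e^{-\abs{x-x_0}^2}$ with $x_0 \in \R^n$, and compute $b_s^wu$ from (\ref{weyl}) by integrating first in $y$ and then in $\xi$. At $s=0$, where $b_0 = 1$, this is Fourier inversion, and each of the two integrands is a decaying Gaussian. By continuity the same is true for small $s>0$, so $b_s^wu$ is the exponential of a quadratic polynomial whose coefficients tend to those of $-\abs{x-x_0}^2$ as $s \to 0^+$. Hence $b_s^wu \to u$ in $L^2$, and (\ref{uniqueness}) gives $b_t^wu = G(t)u$. The translates of a Gaussian span a dense subspace of $L^2$, and both operators are bounded on $L^2$, so Point 3 follows.
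\end{proof}

\section{The Conclusion of the Proof of Theorem \ref{main}}

Fix $t>0$ and $1 \le p \le r \le \infty$. By Proposition \ref{prop_symbol}, the kernel $K_t$ of $G(t)$ is the Schwartz function given by (\ref{weyl}) with $b = b_t$, and $\abs{b_t(X)} \le \abs{a(t)}e^{-\alpha\abs{X}^2}$ with $\alpha = c\,m(t)$. Taking absolute values under the integral sign, we find that
\begin{align}
\abs{K_t(x,y)} \le \abs{a(t)} (4\pi\alpha)^{-n/2} f(x+y), \qquad f(z) := e^{-\alpha\abs{z}^2/4}.
\end{align}
Thus $\abs{G(t)u(x)} \le \abs{a(t)} (4\pi\alpha)^{-n/2} (f * \abs{u})(-x)$. Define $\ell \in [1,\infty]$ by $1/\ell = 1 + 1/r - 1/p$. Since $0 \le f \le 1$, we have $\norm{f}_{L^\ell} \le \norm{f}_{L^1}^{1/\ell} = (4\pi/\alpha)^{n/(2\ell)}$, and Young's convolution inequality gives
\begin{align}
\norm{G(t)}_{L^p \to L^r} \le \abs{a(t)} \, \alpha^{-\frac{n}{2}\left(1+\frac1\ell\right)} \le Ce^{-\gamma t} m(t)^{-\nu}.
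\end{align}
This is the upper bound in (\ref{main_bound}).

For the lower bound, let $g(x) = e^{-\abs{x}^2/2}$. In the variables $z = (x+y)/2$ and $w = x-y$, we have $g(x)g(y) = e^{-\abs{z}^2-\abs{w}^2/4}$. Inserting (\ref{weyl}) and integrating in $w$, we obtain
\begin{align}
(G(t)g,g)_{L^2} = \pi^{-n/2} a(t) \int_{\R^{2n}} e^{-\abs{X}^2 - q_t(X)} \, dX.
\end{align}
This Gaussian integral has modulus $\pi^n\abs{\det(I+J^TN_t)}^{-1/2}$, which is at least $\pi^n(1+\norm{N_t})^{-n}$. By Points 1 and 2 of Proposition \ref{prop_symbol} and H\"older's inequality, with $1/r+1/r'=1$,
\begin{align}
ce^{-\gamma t} \le \abs{(G(t)g,g)_{L^2}} \le \norm{G(t)}_{L^p \to L^r} \norm{g}_{L^p}\norm{g}_{L^{r'}} \le (2\pi)^n \norm{G(t)}_{L^p \to L^r}.
\end{align}
This is the lower bound in (\ref{main_bound}), and Theorem \ref{main} is proved. \qed

\end{document}
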